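\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The Nagata--Biran conjecture for arbitrary zero-dimensional ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
The Nagata--Biran conjecture, proved recently by OpenAI \cite{OA2}, says that the Seshadri constant of an ample line bundle at sufficiently many very general points of a surface is as large as the volume allows. The proof degenerates the linear system to the monomials of a triangle. It does not cover infinitely near points with unequal multiplicities, whose staircases are in general not triangles.

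We prove the conjecture with the points replaced by arbitrary zero-dimensional ideals, in every characteristic. The threshold is explicit and grows only logarithmically with the number of Rees valuations. The proof uses a family of limit linear systems depending on many real parameters, and selects a good member by the positivity of intersection numbers. As applications, we describe a part of the nef cone of a surface blown up along very general clusters, and we compute the Hilbert function of all the powers of a very general union of ideals outside a bounded number of degrees.

\section{Introduction}

Let $S$ be a smooth projective surface, $L$ an ample line bundle, and $I$ the ideal of a finite subscheme, with Hilbert--Samuel multiplicity $e$. The Seshadri constant $\eps(L,I)$ is the largest real number $\eps$ such that $L-\eps E$ is nef on the blow-up of $I$, where $E$ is the exceptional divisor. It satisfies
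\[
\eps(L,I)\leq \sqrt{L^2/e}.
\]
Equality means that no curve of $|aL|$ contains the scheme defined by $I^\mu$ when $a^2L^2<\mu^2e$, so that the naive count of conditions is correct to leading order. The problem is to decide whether equality holds when $I$ consists of sufficiently many punctual ideals in very general position.

We show that it does, whatever the ideals. In the plane the statement is the following. Take finitely many punctual ideals of order at most $m$, with $\rho$ Rees valuations in all, and put them in very general position. If
\[
e\geq 250000\, m^2\log(\rho+2),
\]
then $\eps(\cO(1),I)=1/\sqrt e$. The ideals need not be monomial or isomorphic to one another, and there may be only one of them.

For reduced points, the problem is the conjecture of Nagata \cite{Na} and its extension to all surfaces, suggested by the work of Biran \cite{Bi}. Both were settled by OpenAI \cite{OA1,OA2}. Other accounts and better thresholds are in \cite{Br,It2,LU,Te}, and some families of unequal weights at distinct points are in \cite{Ca}. Nagata type statements for infinitely near points have been proposed for singularity schemes \cite{GLS}, for quasimonomial valuations \cite{DHKRS} and for arbitrary plane valuations \cite{GMM}. They do not follow from the case of distinct points, since semicontinuity goes in the opposite direction. The closest results that we know are those of Tevelev \cite{Te} and Ito \cite[Appendix C]{It2}, which concern one monomial valuation. The method of \cite{OA1,OA2} ends by comparing a convex body with a staircase of the same area, and for this the staircase has to be a triangle. Already the ideal $(u^3,uv,v^2)$ has two Rees valuations, and its Newton polygon has two sides.

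We keep from \cite{OA1,OA2} the idea of degenerating a curve in order to produce limit linear systems which depend on a real parameter; see \cite{Br} for its tropical form. In those papers there is one parameter, and its value is computed. Here there are many, and a good value is only shown to exist. The parameters are the speeds at which the nodes of a curve with two components are smoothed. Vectors of speeds were used to vary a limit linear system by Alexander and Hirschowitz \cite{AH} and by Evain \cite{Ev}, for points moving to a divisor. For nodes, the dependence of the limit on the speeds appears in the work of Esteves and Medeiros \cite{EM}. The new step is the choice of the parameters. Each curve on the limit surface excludes a set of values. Because distinct curves meet nonnegatively, few of these sets matter at any given scale, and they can all be avoided by a construction of nested boxes, in the spirit of Schmidt's games \cite{Sc}.

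The first application concerns a surface blown up along very general clusters of infinitely near points. For real multiplicities none of which is dominant, the proximity inequalities and the self-intersection are the only conditions for nefness. It follows that, on such a blow-up of the plane at $N$ points, a negative curve of degree $a>0$ has a point of multiplicity larger than $a/(500\sqrt{\log(N+2)})$.

The second application is to interpolation. For every $\mu$, the scheme defined by $I^\mu$ has maximal rank in all degrees outside an interval whose length does not depend on $\mu$.

We have not tried to optimize the constants, and the theorem says nothing about small configurations such as ten points in the plane. We do not know whether the logarithm can be removed.

\section{Statement of the theorem}

We work over an uncountable algebraically closed field $k$ of any characteristic. Surfaces are irreducible, and $\log$ is the natural logarithm. Let $R=k[[u,v]]$, with maximal ideal $\fm$, and let $\fa_1,\dots,\fa_r$ be $\fm$-primary ideals.

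The order $o(\fa)$ of an ideal $\fa$ is the largest integer $j$ such that $\fa\subset\fm^j$. We write $e(\fa)$ for its Hilbert--Samuel multiplicity. We write $\rho(\fa)$ for the number of its Rees valuations, that is, the number of exceptional curves on the normalized blow-up of $\fa$. Put
\[
m=\max_l o(\fa_l),\qquad e=\sum_l e(\fa_l),\qquad \rho=\sum_l\rho(\fa_l).
\]
For example, $\fa=\fm^j$ has $o=j$, $e=j^2$, $\rho=1$, and $\fa=(u^3,uv,v^2)$ has $o=2$, $e=5$, $\rho=2$.

A \emph{placement} on a smooth surface $X$ consists of $r$ distinct points $q_1,\dots,q_r$ and of $k$-isomorphisms $\widehat\cO_{X,q_l}\simeq R$. It defines an ideal sheaf $I$, equal to $\fa_l$ at $q_l$ and trivial elsewhere. Placements truncated modulo $\fm^N$ are parametrized by an irreducible variety $J_N(X)$. A property holds for a \emph{very general} placement if it holds outside a countable union of sets, each of which is the inverse image of a proper closed subset of some $J_N(X)$.

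Let $\pi:Y\to X$ be the normalized blow-up of $I$, and write $I\cO_Y=\cO_Y(-E)$. The Cartier divisor $-E$ has positive degree on each exceptional curve, and $E^2=-e$. In particular $\rho\leq e$. If $X=S$ is projective and $L$ is ample, we put
\[
\eps(L,I)=\sup\{\eps\geq 0\ :\ \pi^*L-\eps E \text{ is nef}\}.
\]
One obtains the same number on any birational model where $I$ becomes invertible. A nef class has nonnegative square, hence $\eps(L,I)\leq\sqrt{L^2/e}$.

\begin{thm}\label{main}
Let $S$ be a smooth projective surface and $L$ a very ample line bundle on $S$. Suppose that
\[
e\ \geq\ m^2\max\bigl(4L^2,\ 250000\log(\rho+2)\bigr).
\]
Then, for a very general placement of $\fa_1,\dots,\fa_r$ on $S$:
\begin{itemize}
\item[(i)] $H^0(S,L^a\otimes I^\mu)=0$ for all positive integers $a,\mu$ with $a^2L^2<\mu^2e$;
\item[(ii)] $\eps(L,I)=\sqrt{L^2/e}$.
\end{itemize}
\end{thm}

\begin{rem}
When all the $\fa_l$ are equal to $\fm$, this is the theorem of \cite{OA2}, with a worse threshold than those of \cite{Br,It2}. The hypothesis is unchanged if every $\fa_l$ is raised to the same power.
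\end{rem}

An ample line bundle has a very ample power, and $\rho\leq e$. Thus the hypothesis holds as soon as $e$ is large with respect to $m$, and we obtain the Nagata--Biran conjecture for ideals, uniformly over all ideals of bounded order.

\begin{coro}
Let $L$ be an ample line bundle on a smooth projective surface $S$, and let $m_0\geq1$. There is an integer $e_0$ such that $\eps(L,I)=\sqrt{L^2/e}$ for a very general placement of any ideals of order at most $m_0$ with $e\geq e_0$. This applies in particular to any $r\geq e_0$ such ideals.
\end{coro}

\section{Proof of Theorem \ref{main}}

Here is the idea. The sections of the powers of $L$ degenerate to functions on a cone over $\PP^1$, polarized by a divisor with real coefficients $\sigma_1,\dots,\sigma_d$. All these cones contain the same affine surface $T$, and we place the ideals on $T$ once and for all. Each horizontal curve of $T$ then has an intersection number with the class that we would like to be nef. After normalization, this number is a convex function $P_f(\sigma)$, and we need one point $\sigma$ at which all these functions are nonnegative.

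The curve also determines a vector $D_f\in\RR^\rho$, which compares its singularities with the prescribed ones. If three of the functions $P_f$ have a small mean value on a box, then B\'ezout's theorem forces two of the three vectors to make an obtuse angle. Hence only about $\rho^2$ curves can have a small mean value. A box has exponentially many sub-boxes in terms of $d$. So if $d$ is large compared with $\log\rho$, we can shrink the box while keeping all the mean values positive. The limit point is the required $\sigma$.

\medskip
We now give the proof. It relies on Lemmas \ref{flag}, \ref{cone} and \ref{bezout} and on Proposition \ref{boxes}, which are established afterwards.

A finite dimensional space $V$ of regular functions on a smooth surface, or of sections of a line bundle, will be called \emph{$\mu$-empty} if there is a placement for which no nonzero element of $V$ lies in $I^\mu$. This says that the evaluation map $V\to\bigoplus_l R/\fa_l^\mu$ is injective, which is an open condition on $J_N$ for $N$ large. So to prove (i) it is enough to show that each of the countably many spaces involved is $\mu$-empty.

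By taking powers of sections, one sees that (i) for a power of $L$ implies (i) for $L$, and that it suffices to treat even values $a=2h$. Replace $L$ by $L^\ell$, where $\ell\geq 1$ is minimal with $\ell^2L^2\geq14000\log(\rho+2)$. If $\ell\geq2$, then $\ell^2L^2\leq4(\ell-1)^2L^2<56000\log(\rho+2)$. Thus, writing $d=L^2$, we may assume that
\begin{equation}\label{hyp}
d\geq 14000\log(\rho+2)\qquad\text{and}\qquad \lambda m\leq1,\quad\text{where }\lambda=\sqrt{4d/e}.
\end{equation}

\medskip\noindent\emph{The limit systems.}
Fix distinct elements $c_1,\dots,c_d\in k$ and put
\[
p=\prod_{i=1}^d(x-c_i),\qquad T=\Spec k[x,p^{-1},w],\qquad
\Sigma=\Bigl\{\sigma\in\RR^d:\ \sum_i\sigma_i=2d\Bigr\}.
\]
Given $\sigma\in\Sigma$, we attach a real number $\sigma_c$ to every point $c\in\PP^1$: we put $\sigma_{c_i}=\sigma_i$, $\sigma_\infty=2d$, and $\sigma_c=0$ at the other points. Thus $\sum_c\sigma_c=4d$. For a nonzero $F=\sum_j g_jw^j\in k(x)[w]$, let
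\[
\|F\|_c=\max_j\,(j\sigma_c-\ord_c g_j).
\]
By Gauss's lemma, $\|FF'\|_c=\|F\|_c+\|F'\|_c$. Let $U(h,\sigma)$ be the vector space formed by $0$ and the polynomials $F$ of degree at most $h$ in $w$ such that $\|F\|_c\leq h\sigma_c$ for all $c$. Explicitly, the condition is
\[
\ord_c g_j\geq-(h-j)\sigma_c\qquad\text{for all }c\in\PP^1\text{ and }0\leq j\leq h.
\]
The elements of $U(h,\sigma)$ are regular functions on $T$. By Lemmas \ref{flag} and \ref{cone}, if $U(h,\sigma)$ is $\mu$-empty for some $\sigma\in\Sigma$, then $H^0(S,L^{2h})$ is $\mu$-empty.

\medskip\noindent\emph{The choice of $\sigma$.}
Choose distinct $b_1,\dots,b_r\in k\setminus\{c_1,\dots,c_d\}$. Place $\fa_l$ at the point $q_l=(b_l,1)$ of $T$, in such a way that its restriction to the vertical line $x=b_l$ has colength $o(\fa_l)$. This holds after a general linear change of $u,v$.

Let $\pi:Y\to T$ be the normalized blow-up of $I$. The real vector space spanned by the exceptional curves has dimension $\rho$. We give it the Euclidean product $\langle Z,Z'\rangle=-Z\cdot Z'$, using Mumford's intersection theory on normal surfaces \cite{Mu}. We have $\langle E,E\rangle=e$, and $\langle Z,E\rangle\geq0$ when $Z$ is effective.

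Let $\cF$ be the set of monic irreducible polynomials $f\in k(x)[w]$ other than $w$. Such an $f$ has a degree $h_f\geq1$ and defines an irreducible curve $C_f\subset T$. Let $Z_f$ be the exceptional part of $\pi^*C_f$, and put
\[
D_f=\frac{Z_f}{h_f}-\lambda E,\qquad
P_f(\sigma)=\frac1{h_f}\Bigl(\sum_{c\in\PP^1}\|f\|_c-\lambda\langle Z_f,E\rangle\Bigr).
\]
Lemma \ref{bezout} shows that these data satisfy the hypotheses of Proposition \ref{boxes}. Therefore there is a $\sigma\in\Sigma$ such that
\begin{equation}\label{good}
P_f(\sigma)\geq0\qquad\text{for all }f\in\cF.
\end{equation}

\medskip\noindent\emph{Proof of (i).}
With this $\sigma$, let $F\in U(h,\sigma)$ be a nonzero element which lies in $I^\mu$. Factor it as $F=g\,w^{n_0}\prod_f f^{n_f}$ with $g\in k(x)^*$. The order of vanishing of $F$ along the line $x=b_l$ is $k_l=-\|F\|_{b_l}\geq0$. Since $\sum_c\|g\|_c=0$ and $\sum_c\|w\|_c=4d$, we have
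\[
\sum_f n_f\sum_c\|f\|_c\ \leq\ \sum_c\|F\|_c\ \leq\ 4dh-\sum_l k_l .
\]
Let $Z_F$ be the exceptional part of the divisor of $\pi^*F$. Then $Z_F-\mu E$ is effective, and the line $x=b_l$ contributes $k_l\,o(\fa_l)$ to $\langle Z_F,E\rangle$. Using \eqref{good} and $\lambda m\leq1$, we get
\[
\lambda\mu e\ \leq\ \lambda\langle Z_F,E\rangle
=\sum_f n_f\lambda\langle Z_f,E\rangle+\sum_l k_l\,\lambda\, o(\fa_l)\ \leq\ 4dh .
\]
As $\lambda^2e=4d$, this reads $\mu^2e\leq(2h)^2d$. So $U(h,\sigma)$ is $\mu$-empty whenever $(2h)^2d<\mu^2e$, and (i) follows.

\medskip\noindent\emph{Proof of (ii).}
Take a placement on $S$ satisfying (i), and a smooth projective model $\pi:Y\to S$ on which $I\cO_Y=\cO_Y(-E)$. Put $\eps_0=\sqrt{L^2/e}$. The class $\pi^*L-\eps_0E$ has square zero. Suppose that it is negative on a curve $C$. For a small rational $\delta>0$, the class $\pi^*L-\eps_0E-\delta C$ has positive square and positive intersection with $\pi^*L$. This remains true when $\eps_0$ is replaced by a slightly larger rational number $\eps$.

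By Riemann--Roch, a multiple of $\pi^*L-\eps E$ is then effective. So there is a nonzero section $s$ of some $L^a$ which is integral over $I^\mu$, with $\mu=\eps a$. The equations of integral dependence give an integer $n_1$ such that $s^{n+n_1}$ lies in $I^{\mu n}$ for all $n$. For large $n$ this contradicts (i). \qed

\subsection*{Computation of the limits}

Put $K=k((t))$. We use two successive degenerations, both of the following kind. Let $X$ and $X'=\Spec B$ be smooth affine surfaces, and let $\Phi:\cO(X)\to B[[t]]$ be a $k$-algebra homomorphism. A point $q\in X'$ with formal coordinates $u,v$ gives a map
\[
\cO(X)\to k[[u,v,t]]\subset K[[u,v]].
\]
We call $\Phi$ a \emph{chart} if this map is always a system of formal coordinates at a $K$-point of $X$, and if distinct points $q$ give distinct $K$-points. We extend $\Phi$ by $K$-linearity to $\cO(X)\otimes K\to B((t))$.

\begin{lm}\label{limit}
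Let $\Phi$ be a chart, and let $V\subset\cO(X)$ and $V'\subset B$ be finite dimensional. Suppose that $V\otimes K$ has a basis whose image lies in $B[[t]]$ and reduces modulo $t$ to linearly independent elements of $V'$. If $V'$ is $\mu$-empty, so is $V$.
\end{lm}

\begin{proof}
Take a placement on $X'$ for which the evaluation of $V'$ is injective. The chart turns it into a $K$-point of $J_N(X)$. At this point the evaluation matrix of the given basis has entries in $k[[t]]$, and it is injective modulo $t$. Hence the open subset of $J_N(X)$ where the evaluation of $V$ is injective is not empty.
\end{proof}

The first degeneration is the usual one along a flag, as in \cite{It1,It2,LU}. Give $x$ the weight $1$ and $y$ the weight $d$. Let $V_h\subset k[x,y]$ be the space of polynomials of weighted degree at most $2dh$.

\begin{lm}\label{flag}
If $V_h$ is $\mu$-empty, so is $H^0(S,L^{2h})$.
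\end{lm}

\begin{proof}
Choose a smooth irreducible curve $C\in|L|$ and a point of $C$. On a small affine neighborhood $X$, trivialize $L$ and take \'etale coordinates $x,y$ centered at this point, with $C=\{y=0\}$. The leading monomial $x^iy^j$ of a nonzero section of $L^{2h}$ is defined by taking first $j$ and then $i$ minimal. Here $j$ is the order of vanishing along $C$, and $i$ is the order of a nonzero section of $L^{2h-j}|_C$. Therefore $i+dj\leq2dh$.

Take a basis with distinct leading monomials, and an integer $M>2dh$. The substitution $(x,y)\mapsto(tx,t^My)$ in Taylor expansions is a chart with $X'=\A^2$. A basis element with leading monomial $x^iy^j$, divided by $t^{i+Mj}$, reduces to a nonzero multiple of $x^iy^j$. Lemma \ref{limit} applies.
\end{proof}

For the second degeneration, let $\sigma\in\Sigma$ have positive rational coordinates. Choose positive integers $\nu_1,\dots,\nu_d$ such that the product $\nu_0=\nu_i\sigma_i$ does not depend on $i$. The curve $y(p-y)=0$ has nodes at the points $(c_i,0)$, and we smooth the $i$-th node at speed $\nu_i$. Precisely, with $p_i=p/(x-c_i)$, we put
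\[
\theta=\sum_{i=1}^d t^{\nu_i}p_i^2,\qquad W=y(p-y)-\theta .
\]
By Hensel's lemma, $W$ has two roots $y=\varphi$ and $y=\varphi'=p-\varphi$ in $k[x,p^{-1}][[t]]$, with $\varphi\equiv0$ modulo $t$. The relation $\varphi=(\theta+\varphi^2)/p$ shows by induction that all the coefficients of $\varphi$ and $\varphi'$ have a pole of order at most $d$ at infinity.

\begin{lm}\label{poles}
Let $G\in K[x,y]$ be nonzero, of degree at most $1$ in $y$ and of weighted degree at most $2dj$. Then $G(x,\varphi)\neq0$, and the coefficient $g\in k[x,p^{-1}]$ of the lowest power of $t$ in $G(x,\varphi)$ satisfies $\ord_cg\geq-j\sigma_c$ for all $c\in\PP^1$.
\end{lm}

\begin{proof}
We may suppose that $G$ has coefficients in $k[[t]]$. Fix $i$ and put $\xi=x-c_i$. We have $\theta=t^{\nu_i}p_i^2+t\xi^2\theta_1$ for a polynomial $\theta_1$, and $p_i$ is a unit of $k[[\xi]]$. The equation $Y^2-p_iY+t\theta_1=0$ has roots $\alpha,\beta\in k[[t,\xi]]$ with $\alpha\equiv0$ and $\beta\equiv p_i$ modulo $t$. Put
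\[
z=\frac{\beta\xi-y}{p_i},\qquad z'=\frac{y-\alpha\xi}{p_i}.
\]
Then $t,z,z'$ are formal coordinates and $W=p_i^2(zz'-t^{\nu_i})$. Thus
\[
A:=k[[t,\xi,y]]/(W)=k[[t,z,z']]/(zz'-t^{\nu_i}).
\]
The substitutions $y=\varphi$ and $y=\varphi'$ define two homomorphisms $A\to k((\xi))[[t]]$. Modulo $t$, the first sends $z$ to $\xi$ and the second sends $z'$ to $\xi$.

The image of $G$ in $A$ is not zero, since a nonzero polynomial of degree at most $1$ in $y$ cannot vanish at both $\varphi$ and $\varphi'$. Write this image as a series in the monomials
\[
t^bz^n=t^{b+n\nu_i}(z')^{-n}\qquad(n\in\ZZ,\ b\geq0,\ b+n\nu_i\geq0).
\]
Among the monomials which occur, take the one with $b$ minimal and then $n$ minimal. Then $G(x,\varphi)$ has order $b$ in $t$, and its lowest coefficient $g$ has order $n$ at $c_i$. In the same way $G(x,\varphi')$ is not zero, and its order $b'$ in $t$ is the least exponent of $t$ when the monomials are written in terms of $z'$. Hence $b'\leq b+n\nu_i$. Let $g'$ be the lowest coefficient of $G(x,\varphi')$. The same argument applies with the two roots exchanged, so
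\[
\nu_i\ord_{c_i}g\geq b'-b,\qquad \nu_i\ord_{c_i}g'\geq b-b'.
\]
These inequalities hold for every $i$, with the same integers $b$ and $b'$.

Both $g$ and $g'$ lie in $k[x,p^{-1}]$ and have a pole of order at most $2dj$ at infinity. This proves the claim away from the $c_i$. It also gives
\[
2dj\ \geq\ \sum_i\ord_{c_i}g'\ \geq\ (b-b')\sum_i\frac{\sigma_i}{\nu_0}=(b-b')\frac{2d}{\nu_0}.
\]
So $b-b'\leq j\nu_0$, and $\ord_{c_i}g\geq-j\nu_0/\nu_i=-j\sigma_i$.
\end{proof}

\begin{lm}\label{cone}
If $U(h,\sigma)$ is $\mu$-empty for some $\sigma\in\Sigma$, so is $V_h$.
\end{lm}

\begin{proof}
We first reduce to positive rational coordinates. Let $n\in\ZZ^d$ have sum zero, and put $\psi=\prod(x-c_i)^{n_i}$. The map $F\mapsto\psi^{-h}F(x,\psi w)$ sends $U(h,\sigma)$ onto $U(h,\sigma+n)$. It is induced by an automorphism of $T$ and by multiplication by a unit, so it preserves $\mu$-emptiness. We may therefore assume that $0<\sigma_i\leq1$ for $i<d$, and then $\sigma_d>0$. Orders of vanishing are integers, so $U(h,\sigma')\subset U(h,\sigma)$ for all $\sigma'\in\Sigma$ close enough to $\sigma$. Hence we may also assume that $\sigma$ is rational.

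Let $\Lambda_j\subset K[x,y]$ be the space of polynomials of degree at most $1$ in $y$ and weighted degree at most $2dj$. Repeated division by $W$ gives
\[
V_h\otimes K=\bigoplus_{j=0}^h\Lambda_{h-j}W^j .
\]
By Lemma \ref{poles}, the substitution $y=\varphi$ embeds $\Lambda_{h-j}$ in $k[x,p^{-1}]((t))$. Consider the elements whose image lies in $k[x,p^{-1}][[t]]$. Choose among them elements $G_{j,1},G_{j,2},\dots$ whose reductions $g_{j,1},g_{j,2},\dots$ modulo $t$ form a basis of the space of all reductions. The $G_{j,n}$ are independent over $K$, and they span $\Lambda_{h-j}$ by successive approximation.

For $M\geq1$, let $\varphi_w\in\cO(T)[[t]]$ be the root of the equation $W=t^Mw$ which vanishes modulo $t$. It is congruent to $\varphi$ modulo $t^M$. The substitution $(x,y)\mapsto(x,\varphi_w)$ is a chart with $X=\A^2$ and $X'=T$, because $w$ is recovered as $t^{-M}W$. For $M$ large, the image of $G_{j,n}(t^{-M}W)^j$ lies in $\cO(T)[[t]]$ and reduces to $g_{j,n}w^j$. These reductions are independent, and they belong to $U(h,\sigma)$ by Lemma \ref{poles}. We conclude with Lemma \ref{limit}.
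\end{proof}

\subsection*{Intersection numbers on the limit surface}

For every $c\in\PP^1$, extend $\ord_c$ to an algebraic closure of $k(x)$. For $f\in\cF$, let $\omega_{f,c}$ be the probability measure on $\RR$ which gives mass $1/h_f$ to $-\ord_c\alpha$ for each root $\alpha$ of $f$, counted with multiplicity. We write $\omega_{f,i}$ for $\omega_{f,c_i}$.

\begin{lm}\label{bezout}
There are real numbers $\gamma_f$, bounded below independently of $f\in\cF$, such that
\begin{equation}\label{formP}
P_f(\sigma)=\gamma_f+\frac12\sum_{i=1}^d\int|s-\sigma_i|\,d\omega_{f,i}(s)
\end{equation}
for all $\sigma\in\Sigma$. For $f\neq f'$ we have
\begin{equation}\label{key}
\langle D_f,D_{f'}\rangle\leq\gamma_f+\gamma_{f'}+\frac12\sum_{i=1}^d\iint|s-s'|\,d\omega_{f,i}(s)\,d\omega_{f',i}(s').
\end{equation}
\end{lm}

\begin{proof}
Factoring $f$ into linear factors gives
\[
\frac{\|f\|_c}{h_f}=\int\max(s,\sigma_c)\,d\omega_{f,c}=\frac12\int\bigl(s+\sigma_c+|s-\sigma_c|\bigr)\,d\omega_{f,c}.
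\]
The product of the roots of $f$ is a nonzero rational function, so $\sum_c\int s\,d\omega_{f,c}=0$. This gives \eqref{formP} with
\[
\gamma_f=2d+\frac12\sum_{c\neq c_1,\dots,c_d}\int|s-\sigma_c|\,d\omega_{f,c}-\frac{\lambda}{h_f}\langle Z_f,E\rangle .
\]
The number $\langle Z_f,E\rangle$ is the degree of $E$ on the strict transform of $C_f$. If $\fm^N\subset\fa_l$ for all $l$, it is at most $N$ times the sum of the multiplicities of $C_f$ at the $q_l$. Each of these multiplicities is at most $h_f$, as one sees by intersecting with a vertical line. So $\gamma_f\geq-\lambda Nr$.

Now let $f\neq f'$, and write $h=h_f$, $h'=h_{f'}$. The resultant $\mathrm{Res}=\prod(\alpha-\alpha')$ of $f$ and $f'$ is a nonzero element of $k(x)$. Fix $\sigma\in\Sigma$ and put
\[
\delta_c=\frac{\ord_c\mathrm{Res}}{hh'}+\frac{\|f\|_c}{h}+\frac{\|f'\|_c}{h'}-\sigma_c .
\]
The inequality $\ord_c(\alpha-\alpha')\geq\min(\ord_c\alpha,\ord_c\alpha')$ shows that $\delta_c\geq\Delta_c$, where
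\begin{align*}
\Delta_c&=\iint\bigl(\max(s,\sigma_c)+\max(s',\sigma_c)-\sigma_c-\max(s,s')\bigr)\,d\omega_{f,c}\,d\omega_{f',c}\\
&=\frac12\iint\bigl(|s-\sigma_c|+|s'-\sigma_c|-|s-s'|\bigr)\,d\omega_{f,c}\,d\omega_{f',c}\ \geq\ 0 .
\end{align*}

At $c=b_l$ we use a different bound. There $\sigma_c=0$, and $hh'\delta_c$ is the order at $c$ of the resultant of the primitive equations $(x-c)^{\|f\|_c}f$ and $(x-c)^{\|f'\|_c}f'$. So it is at least the local intersection number $(C_f\cdot C_{f'})_{q_l}$. By the projection formula, the sum over $l$ of these local numbers is $\langle Z_f,Z_{f'}\rangle$ plus the intersection of the two strict transforms above the $q_l$, which is nonnegative.

Summing over all $c$, and using $\sum_c\ord_c\mathrm{Res}=0$, we obtain
\[
\frac{\langle Z_f,Z_{f'}\rangle}{hh'}+\sum_{i=1}^d\Delta_{c_i}\ \leq\ \sum_c\delta_c=\sum_c\frac{\|f\|_c}{h}+\sum_c\frac{\|f'\|_c}{h'}-4d .
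\]
Since $\langle\lambda E,\lambda E\rangle=4d$, this is the inequality
\[
\langle D_f,D_{f'}\rangle\leq P_f(\sigma)+P_{f'}(\sigma)-\sum_{i=1}^d\Delta_{c_i}.
\]
Substituting \eqref{formP} gives \eqref{key}.
\end{proof}

\subsection*{Existence of a good parameter}

The last statement involves no algebraic geometry.

\begin{prop}\label{boxes}
Let $\rho\geq1$ and $d\geq14000\log(\rho+2)$ be integers, and let $\cF$ be any set. Suppose given, for each $f\in\cF$, a vector $D_f\in\RR^\rho$, a real number $\gamma_f$, and finitely supported probability measures $\omega_{f,1},\dots,\omega_{f,d}$ on $\RR$. Define $P_f:\RR^d\to\RR$ by \eqref{formP}. If the $\gamma_f$ are bounded below and \eqref{key} holds for all $f\neq f'$, then there is a $\sigma\in\Sigma$ with $P_f(\sigma)\geq0$ for all $f$.
\end{prop}

\begin{proof}
A box is a set $\cB=\prod_i[\sigma_i-\tau_i,\sigma_i+\tau_i]$ with center $\sigma\in\Sigma$ and radii $\tau_i\geq0$. Its size is $|\cB|=\sum_i\tau_i$. We write $Q_f(\cB)$ for the mean value of $P_f$ on $\cB$. We say that $\cB$ is \emph{safe} if $Q_f(\cB)\geq|\cB|/24$ for all $f$, and that $f$ is \emph{critical} for $\cB$ if $Q_f(\cB)<|\cB|/12$. We shall use twice the following fact: on an interval of radius $\tau$, the mean distance to any fixed real number is at least $\tau/2$.

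\smallskip\noindent\emph{A box has at most $(\rho+1)(\rho+2)$ critical elements.}
For real numbers $s_1,s_2,s_3$ with median $\bar s$, and for any real $\zeta$, one has
\[
\frac12\sum_{j<j'}|s_j-s_{j'}|=\max_j s_j-\min_j s_j\leq\sum_j|s_j-\zeta|-|\bar s-\zeta| .
\]
Let $f_1,f_2,f_3$ be distinct critical elements, and add the three inequalities \eqref{key}. In the $i$-th term, integrate the inequality above with respect to $\omega_{f_1,i}\otimes\omega_{f_2,i}\otimes\omega_{f_3,i}$, and average over $\zeta$ in the $i$-th interval of $\cB$. We find
\[
\sum_{j<j'}\langle D_{f_j},D_{f_{j'}}\rangle\leq2\sum_jQ_{f_j}(\cB)-\frac{|\cB|}2<0 .
\]
Join two critical elements by an edge when their vectors have a nonnegative product. We have just seen that this graph has no triangle. A set of pairwise non-adjacent vertices has at most $\rho+1$ elements, since $\RR^\rho$ does not contain $\rho+2$ vectors with pairwise negative products. In particular every vertex has at most $\rho+1$ neighbors. A maximal set of non-adjacent vertices and its neighbors exhaust the graph, which proves the claim.

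\smallskip\noindent\emph{The first box.}
Let $n=\lceil576\log(\rho+2)\rceil$, so that $24n\leq d$. Divide the first $24n$ coordinates into $12$ blocks, each made of $n$ pairs. The other coordinates will always have radius $0$. Start with the box of center $(2,\dots,2)$ whose first $24n$ radii are equal to a large number. It is safe, because $Q_f(\cB)\geq\gamma_f+|\cB|/4$ and the $\gamma_f$ are bounded below.

\smallskip\noindent\emph{Shrinking a safe box.}
We halve the blocks one at a time, in cyclic order. At a given step the current block has some radius $\tau$, and the other blocks have radius $\tau$ or $\tau/2$. Thus $|\cB|\geq12n\tau$.

For $\eta\in\{-1,1\}^n$, define $\cB_\eta\subset\cB$ as follows. If $\eta_j=1$, keep the upper half of the first interval and the lower half of the second interval in the $j$-th pair of the current block. If $\eta_j=-1$, keep the other halves. The center of $\cB_\eta$ is still in $\Sigma$, and $|\cB_\eta|=|\cB|-n\tau$.

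Up to a constant, $P_f$ is a sum of $\frac12$-Lipschitz functions of one variable. On the two halves of an interval of radius $\tau$, the mean values of such a function differ from its mean on the whole interval by opposite amounts, of absolute value at most $\tau/4$. Therefore
\[
Q_f(\cB_\eta)=Q_f(\cB)+\sum_{j=1}^n\eta_j\beta_{f,j},\qquad|\beta_{f,j}|\leq\tau/2 .
\]
If $f$ is not critical for $\cB$, then for every $\eta$
\[
Q_f(\cB_\eta)\geq\frac{|\cB|}{12}-\frac{n\tau}2\geq\frac{|\cB|}{24}\geq\frac{|\cB_\eta|}{24}.
\]
If $f$ is critical, then, $\cB$ being safe, the inequality $Q_f(\cB_\eta)\geq|\cB_\eta|/24$ can fail only when $\sum_j\eta_j\beta_{f,j}<-n\tau/24$. By Hoeffding's inequality \cite{Ho}, the proportion of such $\eta$ is at most
\[
\exp\Bigl(-\frac{(n\tau/24)^2}{2n(\tau/2)^2}\Bigr)=\exp(-n/288)\leq(\rho+2)^{-2}.
\]
There are fewer than $(\rho+2)^2$ critical elements, so some $\cB_\eta$ is safe.

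\smallskip
We obtain a decreasing sequence of safe boxes whose radii tend to $0$. Their common point $\sigma$ lies in $\Sigma$. For every $f$, the number $P_f(\sigma)$ is the limit of the mean values of $P_f$ on these boxes, so it is nonnegative.
\end{proof}

\section{Nef divisors on blow-ups at infinitely near points}

\begin{defi}
A \emph{cluster} is a finite nonempty set of points equal or infinitely near to the origin of $\Spec R$, which contains all the predecessors of each of its points. A family of real multiplicities $(m_q)$ indexed by a cluster is \emph{consistent} if it satisfies the proximity inequalities: each $m_q$ is at least the sum of the multiplicities of the points proximate to $q$.
\end{defi}

Fix $r$ clusters, with $N$ points in all. There is no condition on the points inside a cluster: they may be free or satellite, and in special position. A placement on $S$ determines a composition $\pi:Y\to S$ of $N$ blow-ups. Let $E_q$ be the total transform of the exceptional curve of $q$.

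\begin{thm}\label{nef}
Let $L$ be very ample on $S$, and put
\[
\kappa=\max\bigl(4L^2,\ 250000\log(N+2)\bigr).
\]
For a very general placement, the following holds. Let $(m_q)$ be any consistent real multiplicities with $\sum m_q^2>\kappa\max m_q^2$, and let $a\geq0$. Then
\[
a\,\pi^*L-\sum m_qE_q\ \text{ is nef}\quad\Longleftrightarrow\quad a^2L^2\geq\sum m_q^2 .
\]
\end{thm}

\begin{proof}
The inequality is necessary, since a nef class has nonnegative square. For the converse, suppose first that the $m_q$ are integers, and discard the clusters on which they all vanish. On each remaining cluster, consistency says that $-\sum m_qE_q$ has nonnegative degree on the exceptional curves. Such a divisor is generated by its sections over $R$ \cite[Theorem 12.1]{Li}. So there is an $\fm$-primary ideal whose pull-back is $\cO(-\sum m_qE_q)$.

The order of this ideal is the multiplicity at the origin, which is the largest one in the cluster. Its Hilbert--Samuel multiplicity is the sum of the $m_q^2$ over the cluster, and its Rees valuations are among the exceptional curves. Thus $\rho\leq N$, and Theorem \ref{main} gives the result.

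There are countably many integral families, so a very general placement is good for all of them, and hence for all rational ones. Consistent families form a rational polyhedral cone, the hypothesis is an open condition on this cone, and the nef cone is closed. The real case follows.
\end{proof}

For $S=\PP^2$ and $r>\kappa$, the hypothesis holds on a nonempty open set of multiplicities: take them close to $1$ at the $r$ origins and small elsewhere. The boundary of the nef cone of $Y$ then contains an open subset of the quadric of classes of square zero. The theorem also restricts the negative curves.

\begin{coro}
Let $Y$ be the blow-up of $\PP^2$ along a very general placement of clusters with $N$ points in all. Let $C$ be an irreducible plane curve of degree $a$ whose strict transform on $Y$ has negative self-intersection. If $m$ is the largest multiplicity of $C$ at the points of the clusters, then
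\[
a<500\,m\sqrt{\log(N+2)} .
\]
\end{coro}

\begin{proof}
The multiplicities $m_q$ of $C$ are consistent, and $a^2<e:=\sum m_q^2$. Suppose that $e>\kappa m^2$. By Theorem \ref{nef} the class $\sqrt e\,\pi^*\cO(1)-\sum m_qE_q$ is nef. But its degree on the strict transform of $C$ is $a\sqrt e-e<0$. Therefore $a^2<e\leq\kappa m^2=250000\,m^2\log(N+2)$.
\end{proof}

\section{The Hilbert function of the powers of an ideal}

Let $Z_\mu\subset S$ be the subscheme defined by $I^\mu$. It has \emph{maximal rank in degree $a$} if the restriction map $H^0(S,L^a)\to H^0(Z_\mu,L^a)$ is injective or surjective. Its Hilbert function in that degree is then the minimum of $h^0(S,L^a)$ and of the length of $Z_\mu$.

\begin{thm}
Under the hypotheses of Theorem \ref{main}, take a very general placement and put $s=\sqrt{e/L^2}$. There is a constant $c$ such that, for every $\mu\geq1$, the scheme $Z_\mu$ has maximal rank in every degree $a\geq1$ outside the interval $[\mu s,\ \mu s+c]$.
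\end{thm}

\begin{proof}
For $a<\mu s$ the restriction map is injective by Theorem \ref{main}(i). It remains to find $c$ such that $H^1(S,L^a\otimes I^\mu)=0$ for $a>\mu s+c$.

Let $\pi:Y\to S$ be the blow-up of $I$, with $I\cO_Y=\cO_Y(-E)$. The class $s\,\pi^*L-E$ is nef by Theorem \ref{main}(ii), and $A=b\,\pi^*L-E$ is ample for some positive integer $b$. By Fujita's vanishing theorem \cite{Fu}, there is an integer $n_0\geq 1$ such that $H^1(Y,n_0A+M)=0$ for every nef Cartier divisor $M$. If $\mu\geq n_0$ and $a\geq\mu s+n_0b$, then
\[
M=(a-n_0b)\,\pi^*L-(\mu-n_0)E
\]
is nef, and so $H^1(Y,a\,\pi^*L-\mu E)=0$.

For $\mu$ large we have $\pi_*\cO_Y(-\mu E)=I^\mu$, and the Leray spectral sequence then gives $H^1(S,L^a\otimes I^\mu)=0$. The finitely many remaining values of $\mu$ are covered by Serre's vanishing theorem, after increasing the constant.
\end{proof}

\end{document}
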